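\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\oV}{\overline V}
\newcommand{\uV}{\underline V}
\title{\bf Exponential mixing for stochastic conservation laws with non-monotone flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract}: We consider scalar conservation laws with multiplicative noise and zero Dirichlet data. Dong, Zhang and Zhang proved polynomial mixing when each component of the flux is odd and increasing. We prove exponential mixing, uniformly in the initial datum, when the noise has positive variance and nonnegative correlations. The flux is subject only to growth conditions at infinity. If the noise merely has one positive mode, we obtain a stretched exponential rate. Without any positivity, we prove unique ergodicity for additive noise, and we show that it can fail for the Burgers equation with multiplicative noise.

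\tableofcontents

\section{Introduction}
This paper concerns the speed at which a stochastic scalar conservation law forgets its initial state. Let $D\subset\R^d$ be a bounded domain, and let $W=(\beta_k)_{k\ge1}$ be a sequence of independent Brownian motions with augmented filtration $(\mathcal F_t)$. We study
\begin{equation}\label{eq}
du+\operatorname{div}A(u)\,dt=\sum_{k\ge1}g_k(x,u)\,d\beta_k\ \text{ in }D,\qquad u=0\ \text{ on }\partial D,\qquad u(0)=\vartheta .
\end{equation}
Here $A:\R\to\R^d$ is the flux and $g=(g_k)$ takes values in $\ell^2$.

For $g=0$, the meaning of the boundary condition was found by Bardos, Le Roux and N\'ed\'elec \cite{BLN}. The stochastic Dirichlet problem was solved by Bauzet, Vallet and Wittbold \cite{BVW} for Lipschitz fluxes. Kobayasi and Noboriguchi \cite{KN} treated fluxes of polynomial growth in the kinetic formulation.

Most results on the long time behaviour concern additive noise. On the torus, E, Khanin, Mazel and Sinai \cite{EKMS} treated the Burgers equation, and Debussche and Vovelle \cite{DV} treated nondegenerate fluxes under growth restrictions. An exponential rate is known for periodic one-dimensional problems with a Lagrangian structure \cite{Bo}. Djurdjevac and Rosati \cite{DR} proved exponential synchronisation for the viscous Dirichlet problem, by a mechanism that relies on the viscosity. The closest work is that of Dong, Zhang and Zhang \cite{DZZ}. They assume that each $A_j$ is odd and strictly increasing, and that
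\begin{equation}\tag{M}\label{M}
|A''(\xi)|\le C(1+|\xi|^{q-1}),\qquad \sum_j|A_j(\xi)-A_j(\zeta)|\ge c|\xi-\zeta|^{q+1}
\end{equation}
for some $q\ge1$. We refer to all these assumptions together as \eqref{M}. Adapting the weighted $L^1$ method of \cite{DGT}, they prove that \eqref{eq} has a unique invariant measure and mixes at the rate $t^{-1/q}$. Their argument draws no benefit from the noise, and it excludes the Burgers flux.

Our purpose is to improve the rate and to remove the monotonicity. The main result, Theorem \ref{exp}, gives the rate $e^{-ct}$ in every dimension when the noise is nowhere zero and nonnegatively correlated. It applies to all fluxes satisfying \eqref{M} and to all polynomial fluxes of degree at least two. Some hypothesis on the noise is needed for each improvement. The rate $t^{-1/q}$ is attained for $g=0$, and Theorem \ref{counter} shows that without monotonicity even uniqueness of the invariant measure can fail.

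An order preserving process mixes exponentially if high and low solutions can exchange their order with positive probability. This idea goes back to Dubins and Freedman \cite{DF}, and it was developed for SPDEs by Butkovsky and Scheutzow \cite{BS}. For \eqref{eq}, a large increment of the noise exchanges the order in the interior, but not in a layer along $\partial D$, where characteristics enter with the value $0$. We therefore work at exceptional times at which the noise on a small ball is at a record level. At such a time the solution has a sign on that ball, up to the boundary. Different balls need different times, and finite speed of propagation lets us combine them. A correlation inequality compares record maxima with record minima. Finally, a second moment estimate shows that conditioning on these events, averaged over the record times, has bounded cost.

Section 2 contains the hypotheses and the comparison tools, and Section 3 states the results. Section 4 proves the $L^\infty$ bound and treats additive noise. Sections 5 and 6 prove the mixing rates, and Section 7 gives the counterexample. The letters $C,c$ denote positive constants that may vary between lines and never depend on the initial datum.

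\section{Preliminaries}
We write $a=A'$ and $L=\operatorname{diam}D$. The norm of $L^p=L^p(D)$ is $\|\cdot\|_p$, and $\langle\cdot,\cdot\rangle$ is the inner product of $\ell^2$. Real numbers are identified with constant functions on $D$.

\subsection{Hypotheses}
\begin{description}
\item[(H1)] $A\in C^2(\R;\R^d)$ and, for some $q\ge1$,
\[
|a'(\xi)|\le C(1+|\xi|^{q-1}),\qquad \liminf_{|\xi|\to\infty}|A(\xi)|\,|\xi|^{-q-1}>0 .
\]
\item[(H2)] $g$ extends to a $C^1$ map $\R^{d+1}\to\ell^2$ whose derivative is bounded and Lipschitz.
\item[(H3)] $g(z)\ne0$ and $\langle g(z),g(z')\rangle\ge0$ for all $z,z'\in\bar D\times\R$.
\item[(H4)] There is a unit vector $h\in\ell^2$ such that $g_h:=\langle h,g\rangle>0$ on $\bar D\times\R$.
\end{description}
\begin{remark}
Condition \eqref{M} implies (H1). Hypothesis (H3) holds for a single Brownian motion with a nonvanishing coefficient, and whenever the $g_k$ are nonnegative without a common zero. It also holds for a positive function of $(x,u)$ multiplied by a Gaussian field with positive spatial covariance. It implies (H4): normalise $\int g\,d\nu$, where $\nu$ is a probability measure on $\bar D\times\R$ with full support and a first moment.
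\end{remark}

\subsection{Kinetic solution}
Solutions are kinetic solutions in the sense of \cite{KN}. We use the following known result.

\begin{thm}\label{wp}
Let $A$ satisfy (H1) and let $g$ be Lipschitz. For $\vartheta\in L^\infty$, problem \eqref{eq} has a unique kinetic solution $u(\cdot;\vartheta)$. For all $p,T<\infty$, it has continuous paths in $L^p$, and $\E\sup_{t\le T}\|u(t)\|_p^p<\infty$. It is the limit in $L^p(\Omega\times(0,T)\times D)$ of the $H^1_0$-valued solutions $u^\eps$ of \eqref{eq} with the added viscosity $\eps\Delta u^\eps$. These satisfy $\sup_\eps\eps\,\E\int_0^T\|\nabla u^\eps\|_2^2\,dt<\infty$.
\end{thm}

For convex domains with $C^2$ boundary, see \cite[Section 3, Theorem 3 and its proof]{KN}. The additional regularisation of $g$ and $\vartheta$ made there changes nothing below. For Lipschitz domains and fluxes satisfying \eqref{M}, see \cite[Theorem 2.3 and Proposition 5.1]{DZZ}. \emph{We assume throughout that one of these two situations holds.} Our own arguments work on every bounded Lipschitz domain for which Theorem \ref{wp} is valid.

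One has $\E\|u(t;\vartheta)-u(t;\vartheta')\|_1\le\|\vartheta-\vartheta'\|_1$. As in \cite{DZZ}, the solution map therefore extends to $\vartheta\in L^1$ and defines a Feller semigroup $P_t$ on $L^1$. By approximation and conditioning, we may also start at a time $s$ from an $\mathcal F_s$-measurable datum. In the next subsection, data belong to $L^p(\Omega\times D)$ for all $p<\infty$.

\subsection{Comparison with barriers}
Let $\mathcal C=\{h\in\ell^2:\langle h,g\rangle\ge0\text{ on }\bar D\times\R\}$, and let $\theta\ge s$ be a bounded stopping time.

\begin{dfn}
Let $U$ be a continuous adapted field with $dU=F\,dt+\langle g(x,U),dW\rangle$ for each $x$. Suppose that $U$, $F$ and the Lipschitz constant of $U(t,\cdot)$ are bounded for $s\le t<\theta$. We call $U$ an \emph{upper barrier} if, for these times,
\begin{equation}\label{bar}
U\ge0\ \text{ on }\partial D,\qquad F+a(U)\cdot\nabla U\ge0\ \text{ a.e. in }D.
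\end{equation}
A \emph{lower barrier} satisfies the opposite inequalities.
\end{dfn}
If these conditions hold only on an event, it is understood that we stop when one of them first fails.

\begin{lemma}\label{kato}
Let $g$ be Lipschitz. Let $\phi(t,x)\ge0$ be adapted, and uniformly bounded and Lipschitz up to time $\theta$. Consider the following cases.
\begin{itemize}
\item[(a)] $u$ is a solution and $v$ is a solution driven by $W+\int k\,dt$, where $k$ is a deterministic step function with values in $\mathcal C$. Put $S=\langle k,g(x,v)\rangle$.
\item[(b)] $u$ is a solution and $v$ is an upper barrier, or $u$ is a lower barrier and $v$ is a solution. Put $S=0$. The barrier inequalities are required only where $\phi>0$.
\end{itemize}
In each case the following process, stopped at $\theta$, is a supermartingale:
\[
\int_D\phi\,(u-v)^+dx-\int_s^t\!\!\int_D1_{u>v}\big[(u-v)\partial_t\phi+(A(u)-A(v))\cdot\nabla\phi-S\phi\big]\,dx\,dr .
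\]
\end{lemma}
\begin{proof}
Take a convex $\eta\in C^2(\R)$ with $\eta=0$ on $(-\infty,0]$, $\eta'=1$ on $[\delta,\infty)$ and $\eta''\le2/\delta$. Replace the solutions by their viscous approximations, and let $z$ be the resulting difference $u-v$. In both cases $\phi\eta'(z)\in H^1_0$, so It\^o's formula for $\int\phi\eta(z)$ has no boundary term. Indeed, one applies it first with a cutoff near $\partial D$, as in \cite[Proposition A.1]{DHV}, and removes the cutoff by Hardy's inequality. The It\^o correction is $O(\delta)$. By the energy bound, the viscous term containing $\nabla\phi$ is $O(\sqrt\eps)$ in probability.

In case (a), the other viscous term is nonpositive. The term $\int\phi\eta''(z)(A(u^\eps)-A(v^\eps))\cdot\nabla z$ tends to zero with $\delta$, by dominated convergence. Let $\delta\to0$ and then $\eps\to0$. The convergence $v^\eps\to v$ follows from Theorem \ref{wp} and the Cameron--Martin theorem. The term containing $S\ge0$ is handled by Fatou's lemma.

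In case (b), let $v=U$ be an upper barrier; the other case is symmetric. The remaining viscous term is at most $\frac\eps4\int\phi\eta''(z)|\nabla U|^2$. The flux term equals
\[
\int_D\nabla\phi\cdot\int_U^{u^\eps}\eta'(\xi-U)a(\xi)\,d\xi\,dx-\int_D\phi\,\nabla U\cdot\int_U^{u^\eps}\eta''(\xi-U)a(\xi)\,d\xi\,dx .
\]
Let $\eps\to0$ and then $\delta\to0$. The second term and the drift of $U$ together give $-\int\phi1_{u>U}(F+a(U)\cdot\nabla U)\le0$.

In both cases the stochastic integrals converge to the martingale with integrand $\int\phi1_{u>v}(g(x,u)-g(x,v))\,dx$. Its increments dominate those of the stated process between almost all times, and hence between all times by continuity.
\end{proof}

\begin{cor}\label{comp}
In the setting of Lemma \ref{kato}, with the barrier inequalities valid everywhere, the following hold almost surely.
\begin{itemize}
\item[(i)] If $u(s)\le v(s)$, then $u\le v$ on $[s,\theta]$.
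\item[(ii)] Let $|e|=1$ and $\sigma>0$. Suppose that $e\cdot(A(u)-A(v))\ge\sigma(u-v)$ on $\{u>v\}$ before time $\theta$. Then $u\le v$ at time $s+L/\sigma$ on the event $\{\theta\ge s+L/\sigma\}$.
\end{itemize}
\end{cor}
\begin{proof}
A nonnegative supermartingale that starts at zero stays there. For (i), take $\phi=1$. For (ii), take $\phi=\chi(e\cdot x-\sigma(t-s))$, where $\chi\ge0$ is smooth, nonincreasing, and positive exactly on $(-\infty,\min_{\bar D}e\cdot x)$.
\end{proof}

Most of our barriers come from the flow $\varphi_{s,t}(x,\xi)$ of
\begin{equation}\label{flow}
d\varphi=M\,dt+\langle g(x,\varphi),dW\rangle,\qquad\varphi_{s,s}=\xi,
\end{equation}
where $M$ is a constant. For a fixed level $\xi_0$, put $X_{s,t}(x)=\langle g(x,\xi_0),W_t-W_s\rangle$.

\begin{lemma}\label{euler}
Assume (H2) and fix $M,\xi_0$. With probability tending to $1$ as $T\to0$, the following hold for all $0\le s\le t\le T$, $x\in\bar D$ and $|\xi-\xi_0|\le1$:
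\begin{gather*}
|\nabla_x\varphi_{s,t}(x,\xi)|\le1,\qquad|\varphi_{s,t}(x,\xi)-\xi|+|X_{s,t}(x)|\le(t-s)^{1/3},\\
|\varphi_{s,t}(x,\xi)-\xi-X_{s,t}(x)|\le|\xi-\xi_0|+(t-s)^{2/3}.
\end{gather*}
\end{lemma}
\begin{proof}
Let $z=(x,\xi)$. By \cite[Sections 4.5 and 4.6]{Ku}, the fields $\varphi_{s,t}(z)-\xi$ and $\langle g(z),W_t-W_s\rangle$ are locally $\frac25$-H\"older in $(s,t,z)$, and their $z$-derivatives are jointly continuous. Both fields vanish for $s=t$. This gives the first line. It also gives $|\langle g(x,\xi)-g(x,\xi_0),W_t-W_s\rangle|\le|\xi-\xi_0|$ for small $T$.

The difference $R_{s,t}(z)$ of the two fields satisfies $\E|R_{s,t}(z)|^p\le C_p(t-s)^p$ on compact sets. By Borel--Cantelli, for all large $n$ we have $|R|\le2^{-3n/4}$ at all points with $t-s\le2^{1-n}$ of a grid of mesh $4^{-n}$. H\"older continuity then gives $|R_{s,t}(z)|\le K(t-s)^{3/4}$ with a finite random $K$. The second line follows.
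\end{proof}

\section{Statement of main results}
Let $\mathcal W_1$ be the Wasserstein distance on $L^1$, and set
\[
m(t)=\sup_{\vartheta,\vartheta'\in L^1}\E\|u(t;\vartheta)-u(t;\vartheta')\|_1 .
\]
Drawing $\vartheta'$ from an invariant measure $\mu$ shows that
\begin{equation}\label{W}
\sup_{\vartheta\in L^1}\mathcal W_1\big(P_t(\vartheta,\cdot),\mu\big)\le m(t).
\end{equation}

\subsection{The uniform bound}
\begin{thm}\label{bound}
Assume (H1) and (H2). For all $1\le p<\infty$ and $t>0$,
\[
\sup_{\vartheta\in L^1}\E\|u(t;\vartheta)\|_\infty^p\le C_p(1+t^{-p/q}).
\]
Invariant measures exist, and $\|\cdot\|_\infty$ has finite moments of all orders under each of them.
\end{thm}

\subsection{Mixing rates}
\begin{thm}\label{exp}
Assume (H1)--(H3). Then $P_t$ has a unique invariant measure $\mu$, and
\[
\sup_{\vartheta\in L^1}\mathcal W_1\big(P_t(\vartheta,\cdot),\mu\big)\le m(t)\le Ce^{-ct},\qquad t\ge1 .
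\]
\end{thm}

The next theorem allows correlations of either sign. Its second part uses only the regularity assumed in \cite{DZZ}.

\begin{thm}\label{stretch}
In each of the following cases the invariant measure is unique, and $m(t)\le C\exp(-ct^\gamma)$ for $t\ge1$.
\begin{itemize}
\item[(i)] (H1), (H2) and (H4) hold, and $\gamma=1/3$.
\item[(ii)] \eqref{M} holds, $g$ is Lipschitz, (H4) holds with $\inf g_h>0$, and $\gamma=(q+2)/(3q+2)$.
\end{itemize}
\end{thm}

\begin{remark}
Take $g=0$, $D=(0,1)$ and $A(u)=|u|^qu$ with $q>1$. Both $0$ and $(x/((q+1)(t+1)))^{1/q}$ are solutions. Thus the rate $t^{-1/q}$ cannot be improved without a hypothesis on the noise. We have not determined whether (H4) can replace (H3) in Theorem \ref{exp}.
\end{remark}

\subsection{Noise without positivity}
\begin{thm}\label{add}
Assume (H1). The invariant measure is unique for every additive noise $g=g(x)$ satisfying (H2) if and only if $A$ is nonconstant on $[0,\delta]$ and on $[-\delta,0]$ for every $\delta>0$.
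\end{thm}

\begin{thm}\label{counter}
There is a smooth real function $g(x,\xi)$, bounded together with all its derivatives, such that the equation
\[
du+\partial_x(u^2/2)\,dt=g(x,u)\,d\beta
\]
on $D=(-9,9)$, with zero Dirichlet data, has more than one invariant measure.
\end{thm}

\section{Proof of the uniform bound and of uniqueness for additive noise}
Hypotheses (H1)--(H4) are preserved by $u\mapsto-u$, so it suffices to prove one-sided bounds. Barriers were used for a similar purpose in the viscous case in \cite{DR}. Since $a$ may vanish at arbitrarily large values, we lower the solution by a sequence of fronts.

\subsection{Descent from infinity}
\begin{lemma}\label{front}
Let $A$ be nonconstant on $[0,R]$. There are a unit vector $e$, numbers $\sigma>0$ and $\eps\in(0,R/8]$, and $r\in[\eps,R-2\eps]$ such that
\[
e\cdot(A(\xi)-A(\zeta))\ge\sigma(\xi-\zeta)\qquad\text{if }|\zeta-r|\le\eps\text{ and }\zeta\le\xi\le R+2\eps .
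\]
Under (H1), one can take $\sigma=cR^q$ and $\eps=cR$ for all large $R$.
\end{lemma}
\begin{proof}
Choose $r_0\in(0,R)$ with $A(r_0)\ne A(R)$, and define $e,\sigma$ by $A(R)-A(r_0)=4\sigma Re$. Let $M=\max_{[0,2R]}|a|$, so that $M\ge4\sigma$, and let $M'=1+\max_{[0,R]}|a'|$. Put $2\eps=\min\{r_0,\sigma R/M,\sigma/M'\}$.

The function $\psi(\xi)=e\cdot A(\xi)-2\sigma\xi$ satisfies $\psi(R)-\psi(r_0)\ge2\sigma R$, and $|\psi'|\le2M$ on $[0,2R]$. Hence $\psi(\xi)>\psi(r_0)$ for $|\xi-R|<2\eps$. A minimiser $r_1$ of $\psi$ on $[r_0,R]$ therefore satisfies $r_1\le R-2\eps$, and it minimises $\psi$ on $[r_0,R+2\eps]$. In particular $e\cdot a(r_1)\ge2\sigma$, so $e\cdot a\ge\sigma$ on $[r_1-2\eps,r_1]$. The claim follows with $r=r_1-\eps$.

For large $R$, take $r_0=\kappa R$ with a fixed $\kappa$ so small that $|A(r_0)|\le|A(R)|/2$. Then $\sigma\ge cR^q$, $M\le CR^q$ and $M'\le CR^{q-1}$. Decreasing $\sigma$ and $\eps$ preserves the conclusion.
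\end{proof}

Put $\tau=L/\sigma$. Let $U_1,U_2$ be upper barriers on $[0,\tau]$ that start from $R+\eps$ and $r$, and stay within $\eps$ of these values. Corollary \ref{comp}(i) gives $u(\cdot;R+\eps)\le U_1\le R+2\eps$. Corollary \ref{comp}(ii) then gives
\begin{equation}\label{step}
u(\tau;R+\eps)\le U_2(\tau)\le R-\eps .
\end{equation}

\begin{proof}[Proof of Theorem \ref{bound}]
Let $R$ be large and $M=\max_{[0,2R]}|a|$, so that $\tau=CR^{-q}$ and $M\tau\le C$. Let $U(t,x)=\varphi_{0,t}(x,\xi)$ with $\xi\in\{r,R+\eps\}$. Its gradient starts from zero and solves $d\nabla U=\langle\nabla_xg+\partial_\xi g\,\nabla U,dW\rangle$. By (H2) and the Burkholder and Gronwall inequalities,
\begin{gather*}
\E\sup_{t\le\tau}|U(t,x)-\xi-Mt|^p\le C_pR^p\tau^{p/2},\qquad\E\sup_{t\le\tau}|\nabla U(t,x)|^p\le C_p\tau^{p/2},\\
\E\sup_{t\le\tau}|\nabla U(t,x)-\nabla U(t,y)|^p\le C_p\tau^{p/2}|x-y|^p .
\end{gather*}
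Apply Kolmogorov's criterion on a ball containing $D$, and use the first estimate at one point of $D$. Outside an event of probability $C_p\tau^{p/2}$, we get $|\nabla U|\le1$ and $|U-\xi|\le\eps/2+M\tau+L\le\eps$ on $[0,\tau]\times\bar D$. Then $U$ is an upper barrier, and \eqref{step} applies. After renaming $R$, there is $\kappa>1$ such that, for all $p$ and all large $R$,
\[
\PP\big(u(C_1R^{-q};\kappa R)\le R\big)\ge1-C_pR^{-p}.
\]
Iteration gives times $t_n\le C_2R^{-q}$ with $\PP(u(t_n;\kappa^nR)\le R)\ge1-C_pR^{-p}$, uniformly in $n$.

Let $\vartheta\in L^\infty$ and $t\ge C_2R^{-q}$. Restart at time $t-t_n$ from $u(t-t_n)\wedge\kappa^nR$. By contraction, the restarted solution at time $t$ tends to $u(t)$ in $L^1(\Omega\times D)$ as $n\to\infty$. Since $\{v\le R\}$ is closed in $L^1$, we obtain $\PP(u(t;\vartheta)\le R)\ge1-C_pR^{-p}$. This extends to $\vartheta\in L^1$ by density. Integrating the tails proves the moment bound, which passes to every invariant measure. Existence is part of the next lemma.
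\end{proof}

\subsection{A criterion for uniqueness}
The function $V_t(\vartheta)=\E\int_Du(t;\vartheta)\,dx$ is nondecreasing and $1$-Lipschitz on $L^1$, and $V_{t+s}=P_sV_t$. Hence $\oV(t)=\sup V_t$ is nonincreasing and $\uV(t)=\inf V_t$ is nondecreasing. Comparison with the data $\vartheta\vee\vartheta'$ and $\vartheta\wedge\vartheta'$ shows that
\[
m(t)=\oV(t)-\uV(t).
\]

\begin{lemma}\label{crit}
Suppose that $m(t)<\infty$ for $t>0$. Then an invariant measure exists, and it is unique if and only if $m(t)\to0$.
\end{lemma}
\begin{proof}
The increasing limit $\bar u(t)=\lim_nu(t;n)$ exists in $L^1(\Omega\times D)$ and dominates every solution. Its law $\bar\mu_t$ satisfies $\bar\mu_{s+t}=\bar\mu_sP_t$. Coupling $\bar u(t)$ with $u(t;\vartheta)$, where $\vartheta\sim\bar\mu_s$ is independent of the noise, gives $\mathcal W_1(\bar\mu_t,\bar\mu_{s+t})\le\oV(t)-\oV(s+t)$. So $\bar\mu_t$ converges to an invariant measure under which $\int_Du$ has mean $\oV(\infty)$. In the same way there is one with mean $\uV(\infty)$. These differ if $m(\infty)>0$. If $m(\infty)=0$, uniqueness follows from \eqref{W}.
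\end{proof}

\begin{lemma}\label{access}
Assume (H1) and (H2). Assume also either (H4), or that $g=g(x)$ and $A$ satisfies the condition of Theorem \ref{add}. For every $\delta>0$ there are $T_\delta,p_\delta>0$ such that
\begin{equation}\label{acc}
m(t+T_\delta)\le(1-p_\delta)\,m(t)+p_\delta\big(V_t(\delta)-V_t(-\delta)\big),\qquad t>0 .
\end{equation}
\end{lemma}
\begin{proof}
Call $R>0$ accessible if $\inf_\vartheta\PP(u(t;\vartheta)\le R)>0$ for some $t$. By the Markov property the same then holds at all later times. If $\delta$ is accessible, then $\oV(t+T_\delta)\le(1-p_\delta)\oV(t)+p_\delta V_t(\delta)$, and \eqref{acc} follows by symmetry.

Large levels are accessible by Theorem \ref{bound}. Suppose that the infimum $R$ of the accessible levels is positive. For a contradiction, it suffices to find $R'<R<R''$ and $\tau$ with $\PP(u(\tau;R'')\le R')>0$.

Assume (H4) and take $\xi_0=R$. The support of the Gaussian field $X_{0,1}$ in $C(\bar D)$ contains all multiples of $g_h(\cdot,R)$. Thus $\PP(X_{0,\tau}\le-\sqrt\tau\text{ on }\bar D)$ is positive, and it does not depend on $\tau$. Apply Lemma \ref{euler} with $M=\max_{[0,R+2]}|a|$. With probability tending to $1$ as $\tau\to0$, the field $\varphi_{0,t}(x,R+\tau)$ is an upper barrier on $[0,\tau]$, and
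\[
u(\tau;R+\tau)\le R+2\tau+\tau^{2/3}+X_{0,\tau}.
\]
For small $\tau$, the right side is at most $R-\sqrt\tau/2$ with positive probability.

In the additive case, take the constants of Lemma \ref{front}, $M=\max_{[0,2R]}|a|$ and $\alpha=\eps/(1+M\tau)$. The event $\sup_{t\le\tau}\|X_{0,t}\|_{C^1(\bar D)}\le\alpha$ has positive probability, because $X$ is centred Gaussian. On this event the fields $\xi+X_{0,t}(x)+\alpha Mt$, with $\xi\in\{r,R+\eps\}$, are the barriers required for \eqref{step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{add}]
Since $V_t(\delta)-V_t(-\delta)\le2\delta|D|$, inequality \eqref{acc} gives $m(\infty)\le2\delta|D|$ for every $\delta>0$. Lemma \ref{crit} gives uniqueness. Conversely, let $A$ be constant on $[0,\delta]$ or on $[-\delta,0]$, and take $g=0$. Then every constant in that interval is a stationary solution.
\end{proof}

\section{Proof of exponential mixing}
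We assume (H1)--(H3), and take $\xi_0=0$ and $M=\max_{[-2,2]}|a|$. For convenience, $W$ starts at time $-1$, while solutions start at time $0$.

\subsection{A correlation inequality}
Call a bounded functional $G$ of $W|_{[-1,1]}$ \emph{increasing} if $G(W+h\int1_I\,dt)\ge G(W)$ a.s. for every $h\in\mathcal C$ and every interval $I$. The next lemma is a version of the Gaussian FKG inequality; see Pitt \cite{Pi} and Barbato \cite{Ba}.

\begin{lemma}\label{fkg}
If $G_1,G_2$ are increasing, then $\E[G_1G_2]\ge\E G_1\,\E G_2$.
\end{lemma}
\begin{proof}
Write $G_i=\E G_i+\int\langle p_i,dW\rangle$ with $p_i$ predictable. For $h\in\mathcal C$, $s<t$, $\Gamma\in\mathcal F_s$ and $\eps>0$, the Cameron--Martin formula gives
\[
\E\Big[1_\Gamma G_i\,e^{\eps\langle h,W_t-W_s\rangle-\eps^2|h|^2(t-s)/2}\Big]\ge\E[1_\Gamma G_i].
\]
Differentiating at $\eps=0$ yields $\E[1_\Gamma\int_s^t\langle p_i,h\rangle\,dr]\ge0$. By separability, $p_i$ lies almost everywhere in the dual cone of $\mathcal C$. This is the closed convex cone generated by the values of $g$. By (H3), $\langle p_1,p_2\rangle\ge0$, so the covariance $\E\int\langle p_1,p_2\rangle\,dr$ is nonnegative.
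\end{proof}

\subsection{Record times}
\begin{lemma}\label{lower}
There are events $\Gamma_T$ with $\PP(\Gamma_T)\to1$ as $T\to0$ on which the following hold. First, $|X_{s,t}|\le(t-s)^{1/3}$ for $0\le s\le t\le T$. Second, for all $t\le T$,
\begin{equation}\label{low}
u(t;-T)\ge\min\Big\{X_{0,t}-t^{2/3}-2T,\ \inf_{0\le s\le t}\big[X_{s,t}-(t-s)^{2/3}\big]\Big\}.
\end{equation}
Third, the same inequality holds for $-u(t;T)$ with $-X$ in place of $X$.
\end{lemma}
\begin{proof}
Work on the event of Lemma \ref{euler} for the flow with drift $-M$. Fix $\eta\in(0,1)$, let $t_j=j\eta^3$, and set
\[
U(t,x)=\min\Big\{\varphi_{0,t}(x,-T),\ \min_{t_j\le t}\varphi_{t_j,t}(x,-\eta)\Big\}.
\]
Solutions of \eqref{flow} do not cross, so $U$ solves that equation between grid times. At grid times it can only jump down. Moreover $|\nabla U|\le1$ and $U\ge-2$, and the term with the latest $t_j$ shows that $U\le0$. Thus $U$ is a lower barrier on each grid interval, and $u(\cdot;-T)\ge U$. Use the last estimate of Lemma \ref{euler} and let $\eta\to0$ to obtain \eqref{low}. Intersect with the corresponding event for $-u$.
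\end{proof}

We now build times at which the right side of \eqref{low} is almost nonnegative on a whole ball. This follows the second moment construction of cone points of Brownian motion; see \cite[Chapter 10]{MP}.

Let $\Lambda\ge2$. For $B\subset\bar D$, a time $s$ and $r>0$, put $s'=s-r/\Lambda$ and
\[
\mathcal H(B,s,r)=\Big\{\inf_{x\in B}\ \inf_{s-r\le t\le s'}X_{t,s'}(x)>-\tfrac12\sqrt{r/\Lambda},\quad\inf_{x\in B}X_{s-r,s'}(x)>\sqrt r\Big\}.
\]
This event is increasing and depends only on the increments of $W$ in $[s-r,s']$. By scaling, its probability $p(B)$ does not depend on $s$ or $r$. The reflection principle gives
\[
p(\{x\})=\PP\big(1<X_{0,1-1/\Lambda}(x)<1+\Lambda^{-1/2}\big)\ge c\Lambda^{-1/2}.
\]
The bound is uniform in $x\in\bar D$, because $|g(\cdot,0)|$ is continuous and positive. Fix $\Lambda$ with $c\Lambda^{1/2}>1$. By continuity of $X$ and compactness, there are balls $B(x_i,\rho_i)$, $1\le i\le N$, covering $\bar D$, such that
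\begin{equation}\label{super}
B_i=\bar D\cap B(x_i,2\rho_i)\quad\text{satisfies}\quad p_i:=p(B_i)>1/\Lambda .
\end{equation}

Fix $k_0$ with $\Lambda^{k_0}\ge2N$. For $T\le1$ and $n>k_0$, let
\[
r_k=T\Lambda^{-k},\qquad\eps_n=2r_{n-1}^{1/3},\qquad J=\prod_{i=1}^N\Big[\frac{(2i-1)T}{2N},\frac{iT}N\Big].
\]
For $\mathbf s=(s_1,\dots,s_N)\in J$, let $E^+_{\mathbf s}=\bigcap_{i\le N}\bigcap_{0\le k<n}\mathcal H(B_i,s_i,r_k)$. Let $E^-_{\mathbf s}$ be the same event for $-W$. Define the probability densities
\[
Z^\pm=\frac1{|J|}\int_J\frac{1_{E^\pm_{\mathbf s}}}{\PP(E^\pm_{\mathbf s})}\,d\mathbf s .
\]

\begin{lemma}\label{second}
$\E(Z^\pm)^2\le C_*$, where $C_*$ does not depend on $T$ or $n$.
\end{lemma}
\begin{proof}
Lemma \ref{fkg} gives $\PP(E^+_{\mathbf s})\ge\prod_ip_i^n$. For $\mathbf s,\mathbf s'\in J$ with $s_i\ne s_i'$, let $j_i$ be the least $j\ge k_0$ with $r_j\le|s_i-s_i'|$. In $E^+_{\mathbf s}\cap E^+_{\mathbf s'}$, keep the events with $k\ge k_0$ for the earlier of $s_i,s_i'$, and those with $k\ge j_i$ for the later. The retained events involve non-overlapping time intervals, so
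\[
\PP(E^+_{\mathbf s}\cap E^+_{\mathbf s'})\le\prod_ip_i^{2n-k_0-j_i}.
\]
For $j>k_0$, the proportion of pairs $(s_i,s_i')$ with $j_i=j$ is at most $4N\Lambda^{1-j}$. Hence $\E(Z^+)^2\le C\prod_i\sum_{j\ge0}(\Lambda p_i)^{-j}$, which is finite by \eqref{super}. The variable $Z^-$ has the same law.
\end{proof}

\begin{lemma}\label{sign}
Let $T$ be small, $n>k_0$ and $\mathbf s\in J$. On $E^+_{\mathbf s}\cap\Gamma_T$ we have $u(s_i;-T)\ge-\eps_n$ on $B_i$ for every $i$. On $E^-_{\mathbf s}\cap\Gamma_T$ we have $u(s_i;T)\le\eps_n$ on $B_i$ for every $i$.
\end{lemma}
\begin{proof}
Take $T$ so small that $\frac14\sqrt{r/\Lambda}\ge r^{2/3}$ for $r\le T$, and $\frac14\sqrt{T/(2N\Lambda)}\ge2T$. Let $x\in B_i$ and $0\le s\le s_i$. If $s_i-s\le r_{n-1}$, then $X_{s,s_i}(x)-(s_i-s)^{2/3}\ge-\eps_n$ on $\Gamma_T$. If $r_{k+1}\le s_i-s\le r_k$ with $k\le n-2$, then on $E^+_{\mathbf s}$
\[
X_{s,s_i-r_n}(x)\ge-\tfrac12\sqrt{r_{k+1}}+\sqrt{r_{k+1}}\ge\tfrac12\sqrt{(s_i-s)/\Lambda}.
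\]
The right side is at least $(s_i-s)^{2/3}$. The case $s=0$ falls in this range, and there the right side is at least $s_i^{2/3}+2T$. The remaining increment $X_{s_i-r_n,s_i}(x)$ is at least $-\eps_n$. Now apply \eqref{low}. The second assertion is symmetric.
\end{proof}

\subsection{Resetting the solution}
Given $\mathbf s\in J$, define processes $\Psi^\pm$ on $[0,T]$ as follows. They start from $\pm T$ and follow \eqref{eq}, except that at each time $s_i$ their values on $B_i$ are replaced by $\pm\eps_n$. Corollary \ref{comp}(i), applied between the resets, has three consequences. First, $\Psi^-\le\Psi^+$. Second, a bounded nondecreasing function of $\Psi^\pm(T)$ is an increasing functional of $W$. Third, by Lemma \ref{sign},
\begin{equation}\label{dom}
u(T;-T)\ge\Psi^-(T)\ \text{ on }E^+_{\mathbf s}\cap\Gamma_T,\qquad u(T;T)\le\Psi^+(T)\ \text{ on }E^-_{\mathbf s}\cap\Gamma_T .
\end{equation}

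\begin{lemma}\label{forget}
Let $\theta$ be the first time at which $-1\le\Psi^-\le\Psi^+\le1$ fails. Then $\PP(\theta<T)\to0$ as $T\to0$, uniformly in $n$ and $\mathbf s$. For small $T$,
\[
\E\big[1_{\theta\ge T}\|\Psi^+(T)-\Psi^-(T)\|_1\big]\le2N^2|D|\eps_n .
\]
\end{lemma}
\begin{proof}
For small $T$, both $T$ and $\eps_n$ are below $1/(N+2)$. The resets divide $[0,T]$ into $N+1$ intervals. On the $j$-th, compare $\Psi^\pm$ with the flow with drift $\pm M$ started from $\pm j/(N+2)$. By Lemma \ref{euler}, with probability tending to $1$, all these flows are barriers and move by less than $1/(N+2)$. This proves the first assertion.

Assume that $MT\le\min_i\rho_i/2$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,3/2]$ and $\chi=0$ on $[2,\infty)$. The function $\phi_i=\chi((|x-x_i|+Mt)/\rho_i)$ vanishes outside $B_i$, equals $1$ on $B(x_i,\rho_i)$, and satisfies $\partial_t\phi_i+M|\nabla\phi_i|\le0$. By Lemma \ref{kato}, $\int\phi_i(\Psi^+-\Psi^-)$ is a supermartingale between resets, up to time $\theta$. It is at most $2|D|\eps_n$ just after $s_i$, and each later reset adds at most this amount. Sum over $i$.
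\end{proof}

\begin{proof}[Proof of Theorem \ref{exp}]
Fix $T$ so small that the preceding lemmas apply, $\PP(\theta<T)\le1/8$, and $2\sqrt{C_*\PP(\Gamma_T^c)}\le1/8$. Let $t\ge1$, and assume that $m(t)>0$. The function
\[
\mathcal V=\frac{V_t-\uV(t)}{m(t)}
\]
is nondecreasing and Lipschitz, with values in $[0,1]$. By Lemma \ref{forget} we can choose $n$, depending on $t$, such that $\E\mathcal V(\Psi^+(T))-\E\mathcal V(\Psi^-(T))\le3/8$ for every $\mathbf s$.

The indicators of $E^+_{\mathbf s}$ and of the complement of $E^-_{\mathbf s}$ are increasing. Lemma \ref{fkg} therefore gives
\[
\E\big[\mathcal V(\Psi^-(T))\mid E^+_{\mathbf s}\big]+\E\big[1-\mathcal V(\Psi^+(T))\mid E^-_{\mathbf s}\big]\ge\tfrac58 .
\]
Put $Y_1=\mathcal V(u(T;-T))$ and $Y_2=1-\mathcal V(u(T;T))$. These variables lie in $[0,1]$ and do not depend on $\mathbf s$. Use \eqref{dom} and average over $\mathbf s\in J$:
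\[
\E[Z^+Y_1]+\E[Z^-Y_2]\ge\tfrac58-\E\big[(Z^++Z^-)1_{\Gamma_T^c}\big]\ge\tfrac12 .
\]
By Cauchy--Schwarz and Lemma \ref{second}, the left side is at most $\sqrt{2C_*(\E Y_1+\E Y_2)}$. Hence $\E Y_1+\E Y_2\ge1/(8C_*)$, that is,
\[
V_{t+T}(T)-V_{t+T}(-T)\le\Big(1-\frac1{8C_*}\Big)m(t).
\]
Apply \eqref{acc} at time $t+T$ with $\delta=T$. This gives
\[
m(t+T+T_\delta)\le\Big(1-\frac{p_\delta}{8C_*}\Big)m(t),
\]
with constants independent of $t$. Since $m$ is nonincreasing and $m(1)<\infty$, it decays exponentially. Lemma \ref{crit} and \eqref{W} complete the proof.
\end{proof}

\section{Proof of the stretched exponential rates}
Here we shift the noise at bounded cost, as in the method of generalised couplings \cite{HMS}. The shift only has to bring one solution approximately above the other.

\begin{proof}[Proof of Theorem \ref{stretch}]
We have $m(t)<\infty$ for $t>0$, by Theorem \ref{bound} in case (i) and by \cite[Proposition 6.1]{DZZ} in case (ii). Let $T\ge2$ and $K=T^{-1/2}$. For bounded $\vartheta,\vartheta'$, let $u=u(\cdot;\vartheta)$, and let $v$ be the solution from $\vartheta'$ driven by $W_t+Kht$. Put $z=(u-v)^+$ and $y=\|z\|_1$. Since $v\ge u(\cdot;\vartheta')$, we have $\E y(1)\le m(1)$.

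By Pinsker's inequality, the laws of the two noises on $[0,T]$ are at total variation distance at most $1/2$. For $t\ge1$ it follows that
\[
V_{t+T}(\vartheta)\le\E V_t(v(T))+\E[y(T)\wedge m(1)]\le V_{t+T}(\vartheta')+\tfrac12m(t)+\E[y(T)\wedge m(1)].
\]
We claim that
\begin{equation}\label{err}
\E[y(T)\wedge m(1)]\le Ce^{-cT^\alpha},
\end{equation}
with $\alpha=1/2$ in case (i) and $\alpha=1/2+1/q$ in case (ii). Granting this, iteration gives $m(1+nT)\le2^{-n}m(1)+2Ce^{-cT^\alpha}$. The choice $n=\lceil T^\alpha\rceil$ proves the rate with $\gamma=\alpha/(1+\alpha)$. Lemma \ref{crit} gives existence and uniqueness.

\emph{Case (i).} Let $\Theta_t$ be the time spent during $[1,t]$ with $\|u\|_\infty\vee\|v\|_\infty\le R$. At such times $\int1_{u>v}g_h(x,v)\,dx\ge c_Ry$. By Lemma \ref{kato} with $\phi=1$, the process $y(t)e^{c_RK\Theta_t}$ is a supermartingale for $t\ge1$. By Theorem \ref{bound} and the Cameron--Martin formula on intervals of length two, we can fix $R$, independently of $T$, such that
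\[
\E[\Theta_{2j}-\Theta_{2j-1}\mid\mathcal F_{2j-2}]\ge\tfrac12,\qquad j\ge1 .
\]
These increments lie in $[0,1]$, so $\E e^{-\Theta_T}\le Ce^{-cT}$. Hence $\PP(\Theta_T\le cT)\le Ce^{-cT}$ for a smaller $c$. The left side of \eqref{err} is thus at most $m(1)(e^{-cKT}+Ce^{-cT})$.

\emph{Case (ii).} Use Lemma \ref{kato} with $\phi=\exp(-\lambda\sum_jx_j)$. By \eqref{M} and Young's inequality, in the sense of distributions,
\[
\frac d{dt}\E\int\phi z\le-c\,\E\int\phi\,(\lambda z^{q+1}+K1_{z>0})\le-c\lambda^{\frac1{q+1}}K^{\frac q{q+1}}\,\E\int\phi z .
\]
Thus $\E y(T)\le m(1)\exp(C\lambda-c\lambda^{1/(q+1)}K^{q/(q+1)}T)$. Taking $\lambda=c'KT^{1+1/q}$ with $c'$ small gives \eqref{err}.
\end{proof}

\section{Non-uniqueness for the Burgers equation}
We construct a noise that sends fluid towards the origin from both sides, during every long time interval and for almost every path. This traps a shock near the origin. An additive part of the noise produces the flow when $\beta$ moves. When $\beta$ is nearly constant, the It\^o--Stratonovich correction of a multiplicative part produces it.

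Take $\gamma\in C_c^\infty(-8,-4)$ with $\gamma=1$ on $[-7,-5]$. Take a nonzero $\omega\in C_c^\infty(-3,-2)$ with $\int\omega=\int x\omega=0$. With $\varsigma(\xi)=2-\tanh\xi$, set
\[
g^L(x,\xi)=\gamma(x)\varsigma(\xi)+\omega(x),\qquad g(x,\xi)=g^L(x,\xi)-g^L(-x,-\xi).
\]
In this section, $u$ is the solution of the Burgers equation on $(-9,9)$ with coefficient $g^L$ and datum $0$.

\subsection{Explicit barriers}
We use the Doss--Sussmann transformation. Define $\Xi(x,b,w)$ by $\partial_b\Xi=g^L(x,\Xi)$ and $\Xi(x,0,w)=w$. On the support of $\gamma$ one has $\partial_w\Xi=\varsigma(\Xi)/\varsigma(w)$ and $\partial_x\Xi=\varsigma(\Xi)\gamma'b$. Elsewhere $\Xi=w+\omega b$. Hence
\begin{equation}\label{Xi}
|\Xi-w|+|\partial_x\Xi|\le C|b|,\qquad\tfrac13\le\partial_w\Xi\le3,\qquad\Xi=w\ \text{ for }x\notin(-8,-2).
\end{equation}
The function $f=-\frac12g^L\partial_\xi g^L=\frac12\gamma^2\varsigma|\varsigma'|$ is nonnegative, bounded and Lipschitz.

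Let $b_t=\beta_t-\kappa$ with $\kappa$ constant, and let $w(t,x)$ be adapted and Lipschitz. By It\^o's formula, $U=\Xi(x,b_t,w)$ has noise coefficient $g^L(x,U)$ and drift $\partial_w\Xi\,\partial_tw-f(x,U)$. By \eqref{Xi}, it satisfies the differential inequality of a lower barrier wherever
\begin{equation}\label{sub}
\partial_tw+w\,\partial_xw+C_0|b|\big(1+|w|+|\partial_xw|+|b|\big)\le\tfrac13f(x,w),
\end{equation}
for a suitable constant $C_0$. The boundedness required of a barrier is obtained by localisation.

Take $\kappa=0$, and let $w(t)\ge0$ solve $w'=3\sup f+C_0|b|(1+w+|b|)$ with $w(0)=0$. Then $\Xi(x,b,\pm w)$ are upper and lower barriers. So $u$ is almost surely bounded on bounded time intervals. Next apply Lemma \ref{kato} to the pair $(\Xi(x,b,0),u)$ with $\phi=(x+2)^+$. The first field vanishes where $\phi>0$, and the flux term is $-\frac12\int1_{u<0}u^2\partial_x\phi\le0$. Thus
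\begin{equation}\label{pos}
u\ge0\quad\text{on }(-2,9).
\end{equation}

\subsection{A persistent flow}
Put $n(t)=\int_{-1}^1u(t,x)^2dx$.

\begin{lemma}\label{quiet}
There are $T_1,\eps_1,c_1>0$ such that almost surely, for all rational $s\ge0$ and $\kappa$,
\[
\int_s^{s+T_1}|\beta_t-\kappa|^2dt\le\eps_1\quad\Longrightarrow\quad\int_s^{s+T_1}n(t)\,dt\ge c_1 .
\]
\end{lemma}
\begin{proof}
Fix $s,\kappa$ and move the origin of time to $s$. Choose $\nu\in(0,1)$ with $f\ge6\nu$ on $[-7,-5]\times[-1,1]$. Set
\[
\eta=\nu/8,\qquad t_1=20/\eta,\qquad T_1=t_1+1+40/\nu,\qquad I(t)=\int_0^t(|b|+b^2)\,dr .
\]
We stop when $\int b^2$ exceeds $\eps_1$. By taking $\eps_1$ small, we may assume that $I$ is as small as we wish on $[0,T_1]$.

First take $w=(x-10-C_1I(t))/(t+\alpha)$, with $0<\alpha<1$ and $C_1=C_0(T_1+22)$. When $C_1I\le1$, this function is negative and satisfies \eqref{sub}. Also $w(0,\cdot)\le-1/\alpha$. Comparing and letting $\alpha\to0$, we get
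\begin{equation}\label{first}
u(t,x)\ge\Xi(x,b_t,-\eta),\qquad t_1\le t\le T_1 .
\end{equation}

For $t\ge t_1$, now take
\[
w=\nu\min\{(x+7)^+,1\}\min\{t-t_1,1\}-\eta-3C_0I(t),\qquad U=\Xi(x,b_t,w),
\]
where $3C_0I\le\eta$. The left side of \eqref{sub} is at most $2\nu$. It is nonpositive for $x<-7$, and also for $x>-6$, $t>t_1+1$. Hence \eqref{sub} holds outside $\{x>-5,\ t<t_1+1\}$. Moreover $U(t,-9)\le0$, and $U(t_1)\le u(t_1)$ by \eqref{first}. With $C$ as in \eqref{Xi}, define
\[
Y(t)=-5-2\eta\min\{t-t_1,1\}+\tfrac\nu4(t-t_1-1)^+-CI(t).
\]
We may assume that $CI\le1/4$. Then $-11/2\le Y\le5$ on $[t_1,T_1]$, and $Y\le-5$ for $t\le t_1+1$. By \eqref{Xi} and \eqref{first}, we have $(U+u)/2\ge Y'$ for $x\ge-6$.

Let $\chi\ge0$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-1/2]$, and positive exactly on $(-\infty,0)$. Apply Lemma \ref{kato} to $(U,u)$ with $\phi=\chi(x-Y(t))$. The barrier inequalities hold where $\phi>0$, and the integrand is
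\[
(U-u)^+\,\chi'(x-Y)\,\big(\tfrac12(U+u)-Y'\big)\le0 .
\]
Thus $u\ge U$ for $x<Y(t)$. For $t\in[T_1-1,T_1]$ we have $Y(t)>1$, so $u\ge3\nu/4$ on $(-1,1)$. Take $c_1=\nu^2$.
\end{proof}

\begin{lemma}\label{emit}
There is a deterministic $T$ such that almost surely $\int_t^{t+T}n\,dr\ge1/T$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Suppose that the inequality fails on some interval, which we relabel $[0,T]$. For Lipschitz $\psi$ supported in $[-4,1]$, the equation gives
\begin{equation}\label{weak}
d\int\psi u\,dx=\frac12\int\psi'u^2dx\,dt+\Big(\int\psi\omega\,dx\Big)d\beta .
\end{equation}
Let $\psi$ be the tent function with values $0,3,0$ at $-4,-1,1$, so that $\int\psi\omega=0$. Put
\[
Q(t)=\int_{-4}^1u^2dx,\qquad G(t)=\int\psi u\,dx+\frac54\int_0^tn\,dr .
\]
By \eqref{weak} and Cauchy--Schwarz,
\[
G'=Q/2\ge c\big((|G|-2/T)^+\big)^2 .
\]
Since $G$ does not blow up on $[0,T]$, forwards or backwards in time, we have $|G|\le C/T$ on $[T/3,2T/3]$. Hence $\int_{T/3}^{2T/3}Q\le C/T$.

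Now use \eqref{weak} with $\psi=\omega$. It gives a number $\kappa$ such that $|\beta_t-\kappa|\le C\sqrt{Q(t)}+C/T$ on $[T/3,2T/3]$. Thus $\int_{T/3}^{2T/3}|\beta-\kappa|^2\le C/T$, with $C$ deterministic. For large $T$ we may perturb $\kappa$ to a rational number and apply Lemma \ref{quiet} on a subinterval. This gives $\int_0^Tn\ge c_1>1/T$, a contradiction.
\end{proof}

\subsection{A trapped shock}
\begin{proof}[Proof of Theorem \ref{counter}]
On $(-2,9)$ each path of $u$ is a locally bounded entropy solution of the unforced Burgers equation. Its potential $H$, defined by $\partial_xH=u$ and $\partial_tH=-u^2/2$, is a viscosity solution of $\partial_tH+\frac12(\partial_xH)^2=0$. By \eqref{pos}, $H$ is nondecreasing in $x$. We claim that
\begin{equation}\label{gap}
\Delta(t):=H(t,\tfrac32)-H(t,-\tfrac32)\ge\delta_0:=\frac1{16T},\qquad t\ge T .
\end{equation}
Suppose that $\Delta(t)<\delta_0$. Choose a continuity point $x_0\in(\frac54,\frac32)$ of $u(t,\cdot)$ with $p=u(t,x_0)\le4\Delta(t)$. The backward characteristic from $(t,x_0)$ is a straight line of speed $p$, along which $H$ grows at rate $p^2/2$; see \cite[Chapter XI]{Da}. During $[t-T,t]$ it stays in $[1,\frac32]$. Therefore $H(t-T,1)\le H(t,\frac32)$, and for almost every $|x|<1$,
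\[
\frac12\int_{t-T}^tu(r,x)^2dr=H(t-T,x)-H(t,x)\le\Delta(t).
\]
Lemma \ref{emit} then gives $1/T\le4\Delta(t)$. This contradiction proves \eqref{gap}.

For $|\lambda|\le\delta_0$, $t\ge T$ and $|x|<2$, set
\[
H^\lambda(t,x)=\min\{H(t,x),\,H(t,-x)+\lambda\}.
\]
The Hamiltonian is convex, so $H^\lambda$ is a viscosity solution and $u^\lambda=\partial_xH^\lambda$ is an entropy solution. By \eqref{gap}, $u^\lambda(t,x)=u(t,x)$ for $x<-\frac32$, and $u^\lambda(t,x)=-u(t,-x)$ for $x>\frac32$. Extend $u^\lambda$ to $D$ by these two formulas.

The field $-u(t,-x)$ solves the Dirichlet problem with coefficient $-g^L(-x,-\xi)$. The kinetic formulation is local, so a partition of unity shows that the adapted process $u^\lambda$ is a kinetic solution on $[T,\infty)$ with coefficient $g$. The required moment bounds follow from $|u^\lambda(t,x)|\le|u(t,x)|+|u(t,-x)|$. The same bound and the local balance of the entropy $u^2$ control its kinetic measure near the origin.

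The contributions of $|x|>\frac32$ to the total mass cancel, so
\[
\int_Du^\lambda(t,x)\,dx=H^\lambda(t,\tfrac32)-H^\lambda(t,-\tfrac32)=\lambda,\qquad t\ge T .
\]
By uniqueness of solutions, $\E V_t(u^\lambda(T))=\lambda$ for all $t$, where $V_t$ refers to the equation with coefficient $g$. Taking $\lambda=\pm\delta_0$ gives $m(t)\ge2\delta_0$ for all $t$. By Theorem \ref{bound} and Lemma \ref{crit}, there is more than one invariant measure.
\end{proof}

\end{document}
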